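\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\CP{\mathbb{CP}}
\def\calO{\mathcal O}
\def\calV{\mathcal V}
\def\calA{\mathcal A}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\ft{\mathfrak t}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fq{\mathfrak q}
\def\fs{\mathfrak s}
\def\pr{\mathrm{pr}}
\def\ssminus{\smallsetminus}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Maximal actions on complex manifolds]
{Maximal actions of compact Lie groups on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

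\begin{abstract}
We classify the compact complex manifolds on which a compact connected Lie group acts with the least cohomogeneity that the ranks of its isotropy groups allow. They are the quotients of smooth spherical varieties by free proper actions of vector groups. In particular, a compact complex manifold with an open Borel orbit and non-zero Euler characteristic is a spherical variety. No K\"ahler or algebraicity assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

Our results are phrased in the language of spherical varieties, so we review it first. Throughout, $K$ is a compact connected Lie group, $T$ is a maximal torus, and $G$ and $\T$ are their complexifications. We fix a Borel subgroup $B\supset\T$, with unipotent radical $U$.

A \emph{spherical variety} is a normal irreducible algebraic $G$-variety $X$ with an open $B$-orbit. It has finitely many $G$-orbits, all of them spherical, and it comes with the following data.
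\begin{enumerate}
\item
The weights of the rational $B$-eigenfunctions on $X$ form a lattice $\Lambda$. Put $\T_X=\Hom(\Lambda,\C^*)$, and let $\Log\colon\T_X\to\Hom(\Lambda,\R)$ be the map $t\mapsto-\log|t|$.
\item
The $G$-invariant valuations span a convex polyhedral cone $\calV$ of full dimension in $\Hom(\Lambda,\R)$. The variety $X$ is determined by its open $G$-orbit and by a \emph{coloured fan}. The part of $\calV$ that is covered by the cones of this fan is the \emph{support} $|X|$. It equals $\calV$ exactly when $X$ is complete.
\item
The identity component $\calA_X$ of the group of $G$-equivariant automorphisms of $X$ rescales each eigenfunction. In this way it becomes a subtorus of $\T_X$, and $\Log\calA_X=\calV\cap-\calV$.
\end{enumerate}
Proofs can be found in \cite{BP,knop} and in Timashev's book \cite{timashev}.

Whether a variety is spherical can be read off from the underlying smooth $K$-action. For an action of $K$ on a connected manifold $M$, write $K_\pr$ for a principal isotropy group. By a theorem of Huckleberry and Wurzbacher \cite{HW}, a smooth irreducible algebraic $G$-variety $X$ is spherical if and only if
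\begin{equation}\label{eq:HW}
 \dim X/K=\rk K-\rk K_\pr .
\end{equation}
(They treat Hamiltonian actions on compact K\"ahler manifolds. Apply their theorem to a smooth projective equivariant model of $X$.)

We ask what becomes of this theorem on an arbitrary compact complex manifold. An inequality of Bredon, recalled in Section~\ref{sec:action}, gives
\begin{equation}\label{eq:bredon}
 \dim M/K\ \geq\ \rk K_x-\rk K_\pr\qquad\text{for all }x\in M.
\end{equation}
Extending Ishida's terminology for tori \cite{ishida}, we call the action \emph{maximal at $x$} if equality holds, and \emph{maximal} if it is maximal at some point.

Let $X$ be a smooth spherical variety. Call a connected complex Lie subgroup $\Gamma\subset\calA_X$ \emph{admissible} if $\Log$ is injective on $\Gamma$ and, for each $v\in\calV$, the affine space $v+\Log\Gamma$ meets $|X|$ in exactly one point. We shall see that $\Gamma$ is then a vector group and $X/\Gamma$ is a compact complex manifold. The answer to our question is the following classification.

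\begin{Theorem}\label{thm:main}
Let $K$ act by biholomorphisms on a compact connected complex manifold $M$. The action is maximal if and only if $M$ is equivariantly biholomorphic to $X/\Gamma$, where $X$ is a smooth spherical $G$-variety and $\Gamma\subset\calA_X$ is admissible. The pair $(X,\Gamma)$ is unique up to isomorphism, and
$$2\dim_\C\Gamma=\rk K-\max_{x\in M}\rk K_x.$$
\end{Theorem}

The $K$-action on $M$ always extends to a holomorphic $G$-action. In the presence of a fixed point we obtain an algebraicity theorem.

\begin{Theorem}\label{thm:fixed}
Let $K$ act by biholomorphisms on a compact connected complex manifold $M$. Suppose that $T$ has a fixed point, as is the case when the Euler characteristic of $M$ is not zero. The following are equivalent.
\begin{enumerate}
\item[(a)] $\dim M/K=\rk K-\rk K_\pr$.
\item[(b)] $B$ has an open orbit in $M$.
\item[(c)] $M$ is equivariantly biholomorphic to a smooth complete spherical variety.
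\end{enumerate}
\end{Theorem}

\begin{Remark}\label{remarks}\
\begin{enumerate}
\item
For $K=T$, Theorem~\ref{thm:fixed} is the theorem of Ishida and Karshon \cite{IK}, and Theorem~\ref{thm:main} is due to Ishida \cite{ishida}. Transitive actions are maximal, and there the structure goes back to Wang \cite{wang}; compare \cite[Theorem 3.5]{akhiezer-survey}. The Hamiltonian K\"ahler case is \cite{HW}. For algebraicity results that start from a Moishezon space, see Luna \cite{luna} and Hausen \cite{hausen}. As far as we know, the problem was open for general $K$ without such hypotheses. Our proof uses the theorems of \cite{ishida} and \cite{HW}.

\item
The method comes from \cite{IK}: linearize a compact isotropy group, sweep the linear chart by the complexified action until it is defined on a whole vector space, and glue the resulting charts along the open orbit. In Section~\ref{sec:charts} we do this for reductive isotropy groups of parabolic subgroups. For a torus the glued charts are automatically algebraic. For other groups they are not, by (8) below, and Sections~\ref{sec:slice} and~\ref{sec:bundle} deal with this obstruction.

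\item
A compact multiplicity-free Hamiltonian $K$-manifold satisfies (a), by \cite{HW}, and has $T$-fixed points. So every invariant complex structure on it is that of a spherical variety, even if it is unrelated to the symplectic form.

\item
Suppose that $\dim M/K=1$. Then either $G$ is transitive on $M$, or $M$ is one of the manifolds $X/\Gamma$. Indeed, the principal $K$-orbits lie in an open $G$-orbit. Its complement is an analytic set made of at most two $K$-orbits, so these are complex submanifolds. At a point $x$ of such an orbit the normal sphere $K_x/K_\pr$ has odd dimension, so $\rk K_x>\rk K_\pr$ and the action is maximal. For the algebraic and K\"ahler cases see \cite{akhiezer-83,HS}.

\item
Here is a family of examples. Let $q$ be the standard quadratic form on $\C^m$, where $m\geq3$, and let
$$X=\{(v,a,b)\neq0\mid q(v)=ab\}\times(\C^l\ssminus\{0\}).$$
This variety is spherical for $SO_m\times(\C^*)^2\times GL_l$. For $0\leq\epsilon<1$ let $\Gamma=\C$ act by $(e^tv,e^{(1+\epsilon)t}a,e^{(1-\epsilon)t}b,e^{it}w)$. The quotient is diffeomorphic to the product of a Stiefel manifold and a sphere.

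\item
Integrability is needed. The action of $SU(3)$ on $S^6$ preserves an almost complex structure, has fixed points, and satisfies (a).

\item
Without a fixed point, an open $B$-orbit does not force the action to be maximal, even for tori. Serre's compactification of $(\C^*)^2$ by an elliptic ruled surface is an example; there are others in \cite{HV,LM}. We do not classify these manifolds.

\item
Without compactness, even the open orbit can fail to be algebraic. Take the $SL_2$-equivariant line bundle over $T\CP^1$ with transition function $\exp(\eta/\zeta)$ from Hitchin's paper \cite{hitchin}. On its total space, $G=SL_2\times\C^*$ has an open $B$-orbit and $T$-fixed points. The generic isotropy group contains, as its identity component, the graph of a non-trivial character $s\mapsto e^{cs}$ of a root subgroup.
\end{enumerate}
\end{Remark}

\section{The complexified action and its algebraic model}
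\label{sec:action}

Let $K$ act by biholomorphisms on a compact connected complex manifold $M$. The automorphism group of $M$ is a complex Lie group, so the action extends holomorphically to $G$; see \cite{akhiezer-book}. The points where the vector fields from $\fb$ fail to span the tangent space form an analytic set. Hence an open $B$-orbit, if there is one, is unique and has a nowhere dense analytic complement. This holds on every connected complex $G$-manifold, and also with $G$ in place of $B$.

Bredon's theorem \cite[Chapter IV, \S5]{bredon} says the following. If a compact connected Lie group $H$ acts smoothly on a connected manifold $V$, and a maximal torus $S$ of $H$ has fixed points, then
$$\dim V^S\leq\dim V/H-\rk H+\rk H_\pr.$$
Apply this to the slice representation of $K_x^0$. We get \eqref{eq:bredon}. We also see that, if the action is maximal at $x$, then a maximal torus of $K_x$ fixes no non-zero vector normal to $K\cdot x$.

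Points with a complex $T$-orbit will play the role of fixed points.

\begin{Lemma}\label{lem:complex-orbit}
A maximal action is maximal at some point $x$ for which $T\cdot x$ is a complex submanifold.
\end{Lemma}

\begin{proof}
Let the action be maximal at $x$. Let $S$ be a maximal torus of $K_x$, let $K_1$ be its centralizer in $K$, and let $G_1$ be the complexification of $K_1$. By the remark above, $\fk_1\cdot x=(T_xM)^S$, which is a complex subspace. Writing $\mathfrak h=\fg_1\cap\fg_x$, we obtain
$$\fg_1=\mathfrak h+\fk_1,$$
and the orbit $G_1\cdot x=K_1\cdot x$ is compact.

As in \cite{tits}, it follows that the $G_1$-orbit of $\mathfrak h$ in the Grassmannian is compact, so the normalizer of $\mathfrak h$ in $G_1$ is parabolic. This normalizer therefore contains a maximal torus of $K_1$, which is also a maximal torus of $K$. After moving $x$ in its $K$-orbit we may assume that this torus is $T$. Taking $T$-invariants in the displayed equation gives $\Lie\T=(\fg_x\cap\Lie\T)+\ft$. So $\ft\cdot x$ is a complex subspace.
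\end{proof}

Now let $x$ be any point such that $T\cdot x$ is complex. Put $S=T_x^0$ and $\fc=\fg_x\cap\Lie\T$. Then $\fc+\ft=\Lie\T$ and $\fc\cap\ft=\fs$. A weight of $T$ is imaginary on $\ft$, so it vanishes on $\fc$ only if it is zero. This has two consequences. The first is that
\begin{equation}\label{eq:dense}
 \exp\fc\ \text{ is Zariski dense in }\T.
\end{equation}
The second is that the roots restrict to distinct non-zero forms on $\fc$, so that
$$\fg_x=\fc\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha$$
for some set of roots $\Phi$.

If both $\alpha$ and $-\alpha$ are in $\Phi$, then the coroot of $\alpha$ lies in $\fs_\C$. Therefore
$$\fq=\fs_\C\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha$$
is an ideal of $\fg_x$ with abelian quotient, it contains $\fk_x$, and $S$ is a maximal torus of $K_x$. The complex dimension $k$ of $\fg_x/\fq=\fc/\fs_\C$ satisfies $2k=\rk K-\rk K_x$.

The connected subgroup $Q\subset G_x$ with Lie algebra $\fq$ is generated by a torus and by root subgroups, so it is algebraic. Its representation on $N=T_xM/\fg\cdot x$ is algebraic too. Indeed, each $\fg_\alpha$ with $\alpha\in\Phi$ has non-zero weight for $\fc$, so it acts nilpotently on $N$; thus the graph of the representation is generated by connected algebraic groups. We call the smooth irreducible algebraic $G$-variety
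$$Y_x=G\times_QN$$
the \emph{model} at $x$.

\begin{Lemma}\label{lem:model}
Let $T\cdot x$ be complex. Then the action is maximal at $x$ if and only if $Y_x$ is spherical.
\end{Lemma}

\begin{proof}
The points $x\in M$ and $[1,0]\in Y_x$ have the same isotropy algebra in $\fk$. Their slice representations are $\fg/(\fg_x+\fk)\oplus N$ and $\fg/(\fq+\fk)\oplus N$. The second is the sum of the first and the trivial representation $\fg_x/\fq$. So $M$ and $Y_x$ have the same principal isotropy algebra, and
$$\dim Y_x/K=\dim M/K+\rk K-\rk K_x.$$
Now use the criterion \eqref{eq:HW}.
\end{proof}

\begin{Corollary}\label{cor:open}
If the action is maximal, then $B$ has an open orbit in $M$.
\end{Corollary}

\begin{proof}
Take $x$ as in Lemma~\ref{lem:complex-orbit}. The spherical variety $Y_x$ submerses equivariantly onto the normal bundle $G\times_{G_x}N$ of the orbit $G\cdot x$. So the vector fields from $\fb$ span the tangent space of this bundle at some vector $v$.

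Near the foot of $v$, choose coordinates $(a,b)$ on $M$ in which a piece of the orbit is $\{b=0\}$ and $v=(0,b_0)$. Pull back the vector fields by $(a,b)\mapsto(a,\epsilon b)$. As $\epsilon\to0$ they converge to the vector fields on the normal bundle. So they span the tangent space of $M$ at $(0,\epsilon b_0)$ when $\epsilon\neq0$ is small.
\end{proof}

\section{Charts near orbits}
\label{sec:charts}

In this section $X$ is a connected complex manifold, possibly non-compact, with a holomorphic $G$-action and an open $B$-orbit $\Omega$.

The first lemma is our version of the sweeping argument of \cite[Section~3]{IK}. The convexity step in its proof is Heinzner's \cite{heinzner}.

\begin{Lemma}\label{lem:sweep}
Let $P\supset B$ be a parabolic subgroup, and let $y\in X$ be a point whose stabilizer $R=P_y$ is a reductive algebraic subgroup. Let $V$ be an $R$-invariant complement of $T_y(P\cdot y)$ in $T_yX$. Then $R$ has an open orbit in $V$, and there is a $P$-equivariant local biholomorphism
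$$\psi\colon P\times_RV\to X\qquad\text{with}\quad\psi[1,0]=y.$$
\end{Lemma}

\begin{proof}
Let $R_c$ be a maximal compact subgroup of $R$, and give $V$ an $R_c$-invariant Hermitian norm. Average a chart at $y$ over $R_c$, invert it, and restrict to $V$. This gives an $R_c$-equivariant holomorphic map $\varphi$ from a ball $D\subset V$ about $0$ to $X$, whose differential at $0$ is the inclusion.

Suppose that $v$ and $rv$ are both in $D$, where $r\in R$. Write $r=r_c\exp(i\xi)$ with $r_c\in R_c$ and $\xi\in\Lie R_c$. The function $t\mapsto\|\exp(it\xi)v\|^2$ is convex, so $\exp(it\xi)v\in D$ for $0\leq t\leq1$. Being holomorphic, $\varphi$ intertwines the vector fields generated by $i\xi$. Hence $\varphi(rv)=r\varphi(v)$.

So $\varphi$ extends to an $R$-equivariant holomorphic map on $R\cdot D$, and we can set $\psi[p,v]=p\varphi(v)$ on $P\times_R(R\cdot D)$. This map is a local biholomorphism near $[1,0]$. Since $P$ has a dense open orbit in $X$, the group $R$ has an open orbit in $V$. All invariant polynomials on $V$ are then constant, so every $R$-orbit has $0$ in its closure. Thus $R\cdot D=V$, and by equivariance $\psi$ is a local biholomorphism everywhere.
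\end{proof}

Suitable points $y$ are supplied by the \emph{local structure theorem} (\cite{BLV}, \cite[\S4]{timashev}). For each algebraic homogeneous space $Y$ of $G$ it gives a parabolic $P\supset B$, a reductive subgroup $R\subset P$ such that $B$ is transitive on $P/R$, and a non-empty $P$-invariant Zariski open subset of $Y$ of the form $P/R\times Y_0$, where $P$ acts trivially on $Y_0$. If $Y$ is spherical, then $Y_0$ is a point and $P/R$ is the open $B$-orbit.

\begin{Corollary}\label{cor:fixed}
If $X$ is compact and $x$ is a $T$-fixed point, then the action is maximal at $x$.
\end{Corollary}

\begin{proof}
Here $Q=G_x^0$ contains $\T$, so it has finite index in its normalizer. Hence $G_x$ is algebraic. Apply the local structure theorem to $G/G_x$, and apply Lemma~\ref{lem:sweep} at a point of $\{R\}\times Y_0$.

Because $R$ has an open orbit in $V$, the module $V$ has no trivial summand, so $Y_0$ is a point. Therefore $P\times_RV$ is an open subset of the normal bundle $G\times_{G_x}N$. It contains an open $B$-orbit, since $\psi$ is a local biholomorphism. The model $Y_x$ is a finite cover of the normal bundle, so it is spherical, and Lemma~\ref{lem:model} applies.
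\end{proof}

As in \cite[Section 5]{IK}, charts can be glued along the open orbit.

\begin{Lemma}\label{lem:glue}
Suppose that the points of $\Omega$ have algebraic stabilizers in $G$. Suppose that there are finitely many smooth irreducible algebraic $B$-varieties $V_i$ and $B$-equivariant open holomorphic embeddings $\psi_i\colon V_i\to X$ such that every $G$-orbit meets the image of some $\psi_i$. Then $X$ is equivariantly biholomorphic to a smooth spherical variety.
\end{Lemma}

\begin{proof}
The open orbit $G\cdot\Omega$ is an algebraic homogeneous space. Each $\psi_i$ restricts to an algebraic isomorphism from the open $B$-orbit of $V_i$ onto $\Omega$.

The charts $g\psi_i$, for $g\in G$, cover $X$. Given two of them, consider
$$\{(v,v')\in V_i\times V_j\mid g\psi_i(v)=g'\psi_j(v')\}.$$
This is a closed complex submanifold, because $X$ is Hausdorff. Its part over $g\Omega\cap g'\Omega$ is dense in it, and is the graph of an algebraic isomorphism between Zariski open sets. So the submanifold is a closed algebraic subvariety. Its two projections are injective and \'etale, hence open immersions.

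The charts thus make $X$ a smooth irreducible separated scheme, locally of finite type. The same reasoning, applied to the set of $(h,v,v')\in G\times V_i\times V_j$ with $hg\psi_i(v)=g'\psi_j(v')$, shows that the action is algebraic. Finally, $X$ is the image of $G\times\bigsqcup V_i$, so it is of finite type.
\end{proof}

\section{Obtaining a toric slice}
\label{sec:slice}

Let $M$ be a compact connected complex manifold with a maximal action of $K$ by biholomorphisms. Let $\Omega$ be the open $B$-orbit given by Corollary~\ref{cor:open}.

A \emph{colour} of a spherical variety is a $B$-invariant prime divisor that is not $G$-invariant. The variety is \emph{toroidal} if no colour contains a $G$-orbit. We use the following facts (\cite{BP}, \cite[\S29]{timashev}). Every projective spherical variety is the image of a smooth projective toroidal variety $W$ under an equivariant birational morphism. Let $W^\circ\subset W$ be the complement of the colours. Its $G$-translates cover $W$. Its stabilizer is a parabolic subgroup $P=P_uL$, with unipotent radical $P_u$ and Levi subgroup $L\supset\T$, and the action gives an isomorphism
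$$P_u\times Z_W\cong W^\circ$$
for a closed $L$-invariant subvariety $Z_W$ of $W^\circ$. The commutator subgroup $L'$ acts trivially on $Z_W$. Moreover, $Z_W$ is a smooth toric variety for a quotient of $\T$, and the support of its fan is the valuation cone of $W$. In particular, $Z_W$ is covered by finitely many toric charts $\C^r$, one for each maximal cone $\sigma$.

\begin{Lemma}\label{lem:fibration}
There exist a composition $\rho\colon M'\to M$ of blowups along smooth $G$-invariant centres, a smooth projective toroidal variety $W$, and a surjective equivariant holomorphic map $\pi\colon M'\to W$ with connected fibres, such that $G_{\pi(y)}$ normalizes $\fg_y$ for all $y\in\Omega$. The action on $M'$ is maximal.
\end{Lemma}

\begin{proof}
Let $n=\dim_\C M$. The map $y\mapsto\fg_y$, from the open $G$-orbit to a Grassmannian, is given by the anticanonical sections that come from $\bigwedge^n\fg$. So it is meromorphic on $M$. Make it holomorphic by canonical principalization of the base ideal \cite{BM}. The centres are $G$-invariant, so they miss the open orbit.

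The Stein factorization of this map has a normal projective base, on which $G$ acts through a linearized ample bundle. This base is a spherical variety. Replace it by a smooth projective toroidal model $W$, and remove the indeterminacy once more.

A torus that fixes a point of a smooth invariant centre also fixes a line in the normal space. So a blowup does not decrease $\max\rk K_x$. It changes neither $\dim M/K$ nor $K_\pr$. Hence the action remains maximal.
\end{proof}

Put $Z=\pi^{-1}(Z_W)$. Then $\pi^{-1}(W^\circ)\cong P_u\times Z$, so $Z$ is a connected $L$-invariant complex submanifold of $M'$. It is proper over $Z_W$.

\begin{Lemma}\label{lem:Lprime}
The group $L'$ acts trivially on $Z$.
\end{Lemma}

\begin{proof}
Let $y\in\Omega\cap Z$, and put $\mathfrak n=\fg_{\pi(y)}$. Then $\fg_y$ is an ideal of $\mathfrak n$. Since $\fg=\fb+\fg_y$, the algebra $\mathfrak n/\fg_y$ is a quotient of $\mathfrak n\cap\fb$, so it is solvable. The semisimple subalgebra $\Lie L'\subset\mathfrak n$ must therefore lie in $\fg_y$. The set $\Omega\cap Z$ is dense in $Z$.
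\end{proof}

Fix $y\in\Omega\cap Z$. By the lemma, $\Omega=P_u\times\T\cdot y$. The stabilizer $C=\T_y$ is the kernel of the $\T$-action on $Z$. Let $\T_0\subset C$ be the complexification of the compact group $T_0=T\cap C$, and set
$$A=\T/C,\qquad\widehat\T=\T/\T_0,\qquad\Gamma=C/\T_0,$$
so that $A=\widehat\T/\Gamma$. Let $Z_\sigma\subset Z$ be the preimage of the chart $\C^r$ that belongs to the maximal cone $\sigma$. The goal of this section is the following description of $Z$.

\begin{Lemma}\label{lem:slice}
The group $\Gamma$ is a complex vector group. For each $\sigma$ there is a smooth toric variety $X_\sigma\supset\widehat\T$ on which $\Gamma$ acts freely and properly, and an equivariant biholomorphism $X_\sigma/\Gamma\cong Z_\sigma$ that takes the class of $1$ to $y$.
\end{Lemma}

Call a point $z\in Z$ \emph{adapted} if
\begin{enumerate}
\item[(i)] the weights of $T_z^0$ on $T_zZ/T_z(\T\cdot z)$ are linearly independent, and
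\item[(ii)] the orbit of $z$ under $T_{\pi(z)}^0$ is a complex submanifold.
\end{enumerate}
We first find one such point.

\begin{Lemma}\label{lem:adapted}
The manifold $Z$ contains an adapted point.
\end{Lemma}

\begin{proof}
Choose $x\in M'$ as in Lemma~\ref{lem:complex-orbit}, and use the notation $S,\fc,Q,k,Y_x$ of Section~\ref{sec:action}. Let $w=\pi(x)$. By \eqref{eq:dense}, the algebraic group $G_w$ contains $\T$.

Choose $g\in G$ with $gw\in Z_W$, and let $\mathbb S$ be the identity component of $\T_{gw}$. The maximal tori of $G_w$ are conjugate. So, multiplying $g$ on the right by an element of $G_w$, we can arrange that
$$g^{-1}\mathbb Sg\subset\T.$$
We claim that $z=gx$ is adapted.

Let $\Sigma$ be the preimage of $Z_W$ under the morphism $Y_x\to G/Q\to G\cdot w$. Then $P_u\times\Sigma$ is open in the spherical variety $Y_x$. So $\Sigma$ is smooth and irreducible, and $B\cap L$ has an open orbit in it. It contains the point $\hat z=[g,0]$, whose stabilizer is $gQg^{-1}$. Since $L'$ fixes $z$ and $G_x^0/Q$ is abelian, $L'$ fixes $\hat z$.

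Let $\T_1=\T_{\hat z}^0$. As modules over the reductive group $L'\T_1$, the space $T_{\hat z}Y_x$ is the sum of $T_zM'$ and the trivial module $\fg_z/\Ad_g\fq\cong\C^k$. Cancelling $\Lie P_u$ from both sides, we get
\begin{equation}\label{eq:tangent}
 T_{\hat z}\Sigma\cong T_zZ\oplus\C^k.
\end{equation}
In particular $L'$ acts trivially on $T_{\hat z}\Sigma$, and hence on $\Sigma$. So $\Sigma$ is a smooth toric variety for a quotient of $\T$.

It follows that the non-zero weights of $\T_1$ on $T_{\hat z}\Sigma$ are linearly independent, and that the zero weight space is tangent to $\T\cdot\hat z$. By \eqref{eq:tangent}, the zero weight space in $T_zZ$ has dimension $\dim\T\cdot\hat z-k$. It contains $T_z(\T\cdot z)$. On the other hand, the injection
\begin{equation}\label{eq:injection}
 \Lie\T_z/\Lie\T_1\longrightarrow\fg_z/\Ad_g\fq
\end{equation}
shows that $\dim\T\cdot z\geq\dim\T\cdot\hat z-k$. So the zero weight space equals $T_z(\T\cdot z)$, which proves (i), and \eqref{eq:injection} is onto.

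Now $\Lie\T_z\subset\Lie\mathbb S$. Therefore $\Ad_g^{-1}\Lie\T_z$ lies in $\fg_x\cap\Lie\T=\fc$, and it maps onto $\fc/\fs_\C$. By \eqref{eq:dense}, the torus $\T$ is generated by $g^{-1}\mathbb Sg$ and the complexification of $S$. Passing to maximal compact subgroups, we get $T=(g^{-1}T_{\pi(z)}^0g)S$. Thus $T_{\pi(z)}^0\cdot z=g(T\cdot x)$, and this is a complex submanifold.
\end{proof}

We shall apply Ishida's theorem \cite{ishida} in the following form. Let a compact torus $\overline T$ act faithfully by biholomorphisms on a compact connected complex manifold $\overline Z$, and suppose that $\dim\overline T+\dim\overline T_{\bar z}=\dim_\R\overline Z$ for some point $\bar z$. Then $\overline Z$ is equivariantly biholomorphic to the quotient of a smooth toric variety with torus $\overline T_\C$ by a closed complex vector subgroup of $\overline T_\C$ that acts freely and properly.

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
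Suppose first that $Z_\sigma$ contains an adapted point $z$. We compactify $Z_\sigma$ by a holomorphic version of Lerman's cut \cite{lerman}.

Write $\pi=(\pi_1,\ldots,\pi_r)\colon Z_\sigma\to\C^r$. The group $A$ acts on $\C^r$ through a surjection $A\to(\C^*)^r$; let $A_1$ be its kernel. The fibre $F=\pi^{-1}(\pi(y))$ is smooth and connected, and $A_1\cong F\cap\Omega$ is the complement of an analytic subset of $F$. So $A_1$ is connected. Hence $\pi_1(A)=\Hom(\C^*,A)$ maps onto $\Z^r$, and the surjection has a holomorphic homomorphic section $s$. Put
$$\overline Z=\{(z',u)\in Z_\sigma\times\C^r\mid(\pi_j(z'),u_j)\neq(0,0)\text{ for all }j\}\big/(\C^*)^r,$$
where $t$ acts by $(s(t)z',tu)$. This is a connected complex manifold with an $A$-action. It is proper over $(\CP^1)^r$, so it is compact. It contains $Z_\sigma$ as the open set where no $u_j$ vanishes.

The torus $\overline T=T/T_0$ acts faithfully on $\overline Z$. Let $J=\{j\mid\pi_j(z)\neq0\}$, and let $e$ be the real dimension of the orbit in (ii). Then $T\cdot z$ has dimension $|J|+e$, and by (ii) the orbit $\T\cdot z$ has real dimension $2|J|+e$. Together with (i), this gives
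$$\dim\overline T=|J|+e+\dim\overline T_z,\qquad
 \dim_\R Z\leq2|J|+e+2\dim\overline T_z.$$
Let $\bar z=[z,u]$, where $u_j=0$ for $j\in J$ and $u_j=1$ otherwise. The group $A$ is generated by $A_{\pi(z)}$ and $s((\C^*)^J)$, and the latter fixes $\bar z$. So the orbit of $\bar z$ has real dimension at most $e$, and
$$\dim\overline T+\dim\overline T_{\bar z}\ \geq\ 2\dim\overline T-e\ \geq\ \dim_\R\overline Z.$$
The opposite inequality is \eqref{eq:bredon}. So Ishida's theorem applies. The vector group that it provides is the kernel of the action of $\widehat\T$, which is $\Gamma$. We take $X_\sigma$ to be the preimage of $Z_\sigma$ in the toric variety.

By Lemma~\ref{lem:adapted}, this proves the assertion for at least one $\sigma$. The fibre $F$ lies in every $Z_\sigma$, so it remains to find an adapted point in $F$.

In $X_\sigma/\Gamma$, condition (i) holds at every point, and there are finitely many $A$-orbits, each of them locally closed and analytic. As $F$ is compact, we can choose $z\in F$ such that $A_1\cdot z$ is compact. The stabilizer of $z$ in $\widehat\T$ is the product of $\Gamma$ and a subtorus, so it is connected. Hence $\overline T\to A/A_z$ is onto on fundamental groups, and its image is the maximal compact subgroup of $A/A_z$. Thus $A_1\cdot z\subset T\cdot z$. Since $A_1\cdot z$ is connected and lies in $F$, it equals $T_{\pi(z)}^0\cdot z$. This gives (ii).
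\end{proof}

\section{Obtaining a principal bundle}
\label{sec:bundle}

We keep the assumptions and notation of Section~\ref{sec:slice}, and we regard $\Omega$ as a subset of both $M$ and $M'$. The projection of $\Omega=P_u\times\T\cdot y$ to its second factor is a map
$$\tau\colon\Omega\to A=\widehat\T/\Gamma.$$
Its fibres are the $U$-orbits, and it is equivariant for the homomorphism $B\to\T\to A$.

Let $D$ be open in $M$ or in $M'$. A \emph{meromorphic lift} over $D$ is a holomorphic map $D\cap\Omega\to\widehat\T$ that lifts $\tau$ and whose composition with each character of $\widehat\T$ is meromorphic on $D$.

The next lemma is where we exclude the phenomenon of Remark~\ref{remarks}(8). Invariant meromorphic forms and $H^1(M,\calO)$ were used for commutative groups by Lescure \cite{lescure}.

\begin{Lemma}\label{lem:lifts}
Each point of $M$ has a neighbourhood over which there is a meromorphic lift.
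\end{Lemma}

\begin{proof}
Let $D$ be a small coordinate ball in $M$ or in $M'$. Let $t_1,\ldots,t_m$ be reduced equations of the irreducible components of codimension one of $D\ssminus\Omega$. Their meridians form a basis of $H_1(D\cap\Omega,\Z)$, and $\tau$ sends them to elements $v_1,\ldots,v_m$ of $\pi_1(A)=\Hom(\C^*,A)$. Therefore
\begin{equation}\label{eq:local}
 \tau=v_1(t_1)\cdots v_m(t_m)\exp h
\end{equation}
for a holomorphic map $h\colon D\cap\Omega\to\Lie A$. Because $\Gamma$ is a vector group, each $v_j$ lifts to a cocharacter of $\widehat\T$. So it is enough to prove that $h$ extends holomorphically to $D$. Since $\rho$ is an isomorphism outside a subset of codimension at least two in $M$, it is enough to do this on $M'$.

The logarithmic derivative of $\tau$ takes constant values on the vector fields from $\fb$, and these span the tangent bundle of $\Omega$. By Cramer's rule, $dh$ is meromorphic on $D$. Laurent expansions at the smooth points of the hypersurfaces, together with Hartogs' theorem, show that $h$ is meromorphic as well.

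The polar part of $h$ does not depend on the choices in \eqref{eq:local}. So these polar parts form a $B$-invariant additive Cousin problem on $M'$. Let
$$c\in H^1(M',\calO)\otimes\Lie A$$
be its obstruction class. The group $G$ acts holomorphically on this finite dimensional vector space \cite{akhiezer-book}, and $G/B$ is compact. Hence $c$ is $G$-invariant.

Over $P_u\times Z_\sigma$, the local sections of $X_\sigma\to Z_\sigma$ express $\tau$ in the form \eqref{eq:local} with $h$ holomorphic. So the polar parts vanish on $\pi^{-1}(W^\circ)$, and $c$ restricts to zero there. By invariance, $c$ restricts to zero on $\pi^{-1}(gW^\circ)$ for every $g\in G$. The sets $gW^\circ$ cover $W$. Thus $c$ maps to zero under the second arrow of the exact sequence
$$H^1(W,\pi_*\calO)\longrightarrow H^1(M',\calO)\longrightarrow H^0(W,R^1\pi_*\calO),$$
tensored with $\Lie A$. The first group vanishes, because $\pi_*\calO=\calO_W$ and $W$ is a smooth projective rational variety. So $c=0$.

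We conclude that some meromorphic map $f$ from $M'$ to $\Lie A$ has the given polar parts. For $b\in B$, the difference $f\circ b-f$ is holomorphic, hence constant. This constant defines a holomorphic homomorphism from $B$ to a vector group. Such a homomorphism is trivial on the compact group $T$, hence on $\T$, and also on $U=[B,B]$. So $f$ is $B$-invariant and therefore constant. Its polar parts vanish, as required.
\end{proof}

Two meromorphic lifts over $D$ differ by a map $D\cap\Omega\to\Gamma$. The composition of this map with a character of $\widehat\T$ is meromorphic on $D$, and it has no winding because $\Gamma$ is contractible. So this composition has neither zeros nor poles. As $\Gamma$ is closed in $\widehat\T$, the map extends holomorphically to $D\to\Gamma$.

The meromorphic lifts are therefore the local sections of a holomorphic principal $\Gamma$-bundle
$$X\to M.$$
Its restriction to $\Omega$ is $\widehat\Omega=P_u\times\widehat\T$. Each character $\chi$ of $\widehat\T$ extends from $\widehat\Omega$ to a meromorphic function $f_\chi$ on $X$.

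\begin{Lemma}\label{lem:lift-action}
The $G$-action on $M$ has a unique lift to a holomorphic action on $X$ that commutes with $\Gamma$. On $\widehat\Omega$ this lift restricts to the natural transitive action of $B$.
\end{Lemma}

\begin{proof}
The natural action of $B$ on $\widehat\Omega$ takes meromorphic lifts to meromorphic lifts. So every $b\in B$ extends to a bundle automorphism of $X$. The class of the bundle in $H^1(M,\calO)\otimes\Lie\Gamma$ is thus $B$-invariant, and hence $G$-invariant.

By averaging, represent this class by a $K$-invariant $(0,1)$-form $\beta$. Then $X$ is $M\times\Gamma$ with the complex structure twisted by $\beta$, and the action of $K$ on the first factor is by biholomorphisms. The resulting vector fields from $\fg=\fk\oplus i\fk$ are $\Gamma$-invariant, so they are complete. They integrate to an action of the universal cover of $G$, which descends to $G$ because $\pi_1(G)=\pi_1(K)$.

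As $M$ is compact and connected, two lifts of the action of $G$, or of $B$, differ by a holomorphic homomorphism to $\Gamma$. Every such homomorphism is trivial.
\end{proof}

\section{Isomorphism of the total space $X$ with a spherical variety}
\label{sec:isomorphism}

As before, $M$ is compact and the action is maximal. We consider the bundle $X\to M$ of Section~\ref{sec:bundle} and its pullback $X'\to M'$.

\begin{Lemma}\label{lem:X}
The manifold $X$ is equivariantly biholomorphic to a smooth spherical variety.
\end{Lemma}

We treat the pullback first.

\begin{Lemma}\label{lem:Xprime}
The manifold $X'$ is equivariantly biholomorphic to a smooth spherical variety.
\end{Lemma}

\begin{proof}
The local sections of $P_u\times X_\sigma\to P_u\times Z_\sigma$ are meromorphic lifts. So the part of $X'$ over $P_u\times Z_\sigma$ is $B$-equivariantly biholomorphic to the algebraic $B$-variety $P_u\times X_\sigma$. Every $G$-orbit meets one of these finitely many open sets. By Lemma~\ref{lem:glue}, we need only show that the stabilizer $H\subset G$ of a point $\hat y\in\widehat\Omega$ over $y$ is algebraic.

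For each character $\chi$ of $\widehat\T$, the function $F_\chi(g)=f_\chi(g\hat y)$ is meromorphic on $G$, and it is an eigenfunction for left translation by $B$. So it is a meromorphic section of a line bundle on the projective variety $B\backslash G$. Hence it is a rational function on $G$, and
$$H_1=\{h\in G_{\pi(y)}\mid F_\chi(gh)=F_\chi(g)\text{ identically in }g,\text{ for all }\chi\}$$
is an algebraic group that contains $H$.

Given $h\in H_1$, choose $g$ such that $g\hat y$ and $gh\hat y$ both lie in $\widehat\Omega=P_u\times\widehat\T$. These two points have the same image in $W$, so they have the same $P_u$-coordinate. All the functions $f_\chi$ agree at them, so they have the same $\widehat\T$-coordinate. Thus $h\in H$, and $H=H_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
The natural map $\hat\rho\colon X'\to X$ is proper, surjective and equivariant, and it is an isomorphism on the open $G$-orbits. So $X$ has finitely many $G$-orbits. The fibres of $\hat\rho$ are compact analytic subsets of an algebraic variety, so they are algebraic. The stabilizer of a point of $X$ is the stabilizer of its fibre, so it is an algebraic group. By Lemma~\ref{lem:glue}, it suffices to construct an algebraic $B$-chart that meets a given orbit $Y\subset X$.

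Choose an orbit $Y'\subset X'$ over $Y$. Its open $B$-orbit meets some $P_u\times X_\sigma$, so it contains a point $z$ of $X_\sigma$. Then $x=\hat\rho(z)$ lies in the open $B$-orbit of $Y$. The local structure theorem and Lemma~\ref{lem:sweep} give a parabolic $P_Y\supset B$ and a $P_Y$-equivariant local biholomorphism
$$\psi\colon P_Y\times_RV\to X,\qquad R=(P_Y)_x,\qquad\psi[1,0]=x.$$
Its source is a smooth irreducible algebraic $B$-variety. We must show that $\psi$ is injective.

Choose points $z_i\in\widehat\T\subset X_\sigma$ that converge to $z$. They all have the same stabilizer in $B$, namely the algebraic group $B_0=\T_0(U\cap L)$. This group fixes $z$, hence $x$, and hence $[1,0]$. For large $i$, choose preimages $v_i$ of $\hat\rho(z_i)$ under $\psi$ that converge to $[1,0]$.

The identity component of $B_0$ fixes each $v_i$, because the fibres of $\psi$ are discrete. For any given $b\in B_0$, the points $bv_i$ also converge to $[1,0]$, and $\psi(bv_i)=\psi(v_i)$. So $bv_i=v_i$ for large $i$. Since $B_0$ has finitely many components, all of $B_0$ fixes $v_i$ for large $i$. Thus $\psi$ is injective on $B\cdot v_i$.

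The set $\psi^{-1}(\widehat\Omega)$ is a union of open $B$-orbits in an irreducible variety, so it equals $B\cdot v_i$. If two distinct points had the same image under $\psi$, then disjoint neighbourhoods of them would have a common image point in the dense set $\widehat\Omega$. We have just excluded this.
\end{proof}

\section{Compact quotients}
\label{sec:quotients}

Now let $X$ be any smooth spherical variety. Let $\Gamma\subset\calA_X$ be a connected complex Lie subgroup on which $\Log$ is injective, and put $E=\Log\Gamma$. Then $\Gamma$ is closed, and it is isomorphic to the real vector space $E$. It has no non-trivial compact subgroup, so if it acts properly then it acts freely.

\begin{Lemma}\label{lem:criterion}
The group $\Gamma$ acts properly on $X$ with compact quotient if and only if it is admissible.
\end{Lemma}

\begin{proof}
Let $O$ be the open $G$-orbit, and let $W$ be a smooth projective toroidal embedding of $O/\calA_X$. The valuation cone of $W$ is $\calV/(\calV\cap-\calV)$. Subdividing the coloured fan of $X$ and discarding its colours, we obtain a smooth toroidal embedding $X'$ of $O$ with support $|X|$, together with equivariant morphisms $X'\to X$ and $\pi\colon X'\to W$; see \cite{knop}. The first is proper, surjective and $\calA_X$-equivariant, so we may replace $X$ by $X'$.

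As in Section~\ref{sec:slice}, write $\pi^{-1}(W^\circ)=P_u\times Z'$. The proof of Lemma~\ref{lem:Lprime} shows that $Z'$ is a smooth toric variety with torus $\T_X$. The colours of $O$ are the preimages of those of $O/\calA_X$, so $\pi^{-1}(W^\circ)$ is the complement of the colours of $X'$, and the fan of $Z'$ is the fan of $X'$.

The group $\Gamma$ preserves the fibres of $\pi$ and commutes with $G$, and the translates of $W^\circ$ cover the compact space $W$. So $\Gamma$ acts properly on $X'$ if and only if it acts properly on $Z'$. The quotient $X'/\Gamma$ is then compact if and only if $Z'/\Gamma\to Z_W$ is proper.

In a smooth toric variety, take the points of the open orbit whose image under $\Log$ lies within distance $a$ of the support of the fan, and form their closure. In the toric charts one sees that these closures are compact, and that their interiors exhaust the variety as $a\to\infty$. We apply this to $Z'$ and $Z_W$.

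The action on $Z'$ is proper if and only if, for every $a$, the points of $E$ within distance $a$ of $|X|-|X|$ form a bounded set. Since $|X|-|X|$ is a finite union of polyhedral cones, this means that
$$E\cap(|X|-|X|)=\{0\}.$$
Given this, the map $Z'/\Gamma\to Z_W$ is proper if and only if $\calV$ lies within bounded distance of the closed cone $|X|+E$, that is,
$$\calV\subset|X|+E.$$
Together, the two displayed conditions say that $\Gamma$ is admissible.
\end{proof}

\begin{Lemma}\label{lem:converse}
If $\Gamma$ is admissible, then the action of $K$ on $M=X/\Gamma$ is maximal, and $\dim E=\rk K-\max\rk K_x$.
\end{Lemma}

\begin{proof}
For $x\in M$, the compact group $K_x$ acts on the fibre over $x$ through a homomorphism to $\Gamma$, so it acts trivially. Hence the map $X\to M$ preserves isotropy groups in $K$. By \eqref{eq:HW},
$$\dim M/K=(\rk K-\dim E)-\rk K_\pr.$$
The support $|X|$ projects bijectively onto $\calV/E$. So the fan of the toric variety $Z'$ in the previous proof has a cone of codimension $\dim E$. A point of the corresponding orbit is fixed by a subtorus of $T$ of dimension $\rk K-\dim E$, and so is its image in $M$. Both assertions now follow from \eqref{eq:bredon}.
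\end{proof}

The two theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the action is maximal. By Section~\ref{sec:bundle} and Lemma~\ref{lem:X}, the manifold $M$ is the base of a principal bundle whose total space $X$ is a smooth spherical variety. The structure group is a complex vector group $\Gamma$ that commutes with $G$.

The action of $\Gamma$ on the open $G$-orbit identifies $\Gamma$ with a complex subgroup of $\calA_X$, which is closed because the action is proper. So $\Gamma$ meets the compact torus $\ker\Log$ trivially. By Lemma~\ref{lem:criterion}, it is admissible. The converse and the formula for $\dim\Gamma$ are Lemmas~\ref{lem:criterion} and~\ref{lem:converse}.

It remains to prove uniqueness. Suppose that $M=X_1/\Gamma_1$, with $\Gamma_1$ admissible. The $B$-eigenfunctions, normalized at a point over $y$, map the open $B$-orbit of $X_1$ onto $\T_{X_1}$. The fibres of this map are the $U$-orbits, so it induces an identification $A=\Omega/U=\T_{X_1}/\Gamma_1$.

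Hence $C$ is the preimage of $\Gamma_1$ under $\T\to\T_{X_1}$. Since $\Gamma_1$ has no non-trivial compact subgroup, $\T_0$ is the kernel of this homomorphism. Thus $\T_{X_1}=\widehat\T$ and $\Gamma_1=\Gamma$.

The eigenfunctions are rational on $X_1$, so the local sections of $X_1\to M$ give meromorphic lifts. This defines an isomorphism of principal bundles $X_1\cong X$, which is $G$-equivariant by Lemma~\ref{lem:lift-action}. It is biholomorphic, and it is algebraic on the open orbits, so it is an isomorphism of varieties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $x$ be a $T$-fixed point. Then $\rk K_x=\rk K$, and (a) says that the action is maximal at $x$. In this case Theorem~\ref{thm:main} gives $M\cong X/\Gamma$ with $\Gamma$ trivial, which is (c). By definition, (c) implies (b). Finally, (b) implies (a) by Corollary~\ref{cor:fixed}.
\end{proof}

\end{document}
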